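# A short proof of the Pilipović–Vindas Tauberian theorems for vector-valued distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipović and Vindas showed that the regularizing transform with any non-degenerate kernel determines the scaling asymptotics of a Banach-space-valued tempered distribution, up to polynomial corrections. Their proof combines wavelet analysis of vector-valued Lizorkin distributions with structure theorems from another paper. We give a short, self-contained proof that uses neither. It rests on one division of Fourier transforms, finite-dimensional linear algebra, and l'Hôpital's rule. The same argument covers bounds and limits, the origin and infinity, and all degrees, including the critical ones.

## 1. The theorem

Let $E$ be a complex Banach space and $\mathcal S=\mathcal S(\mathbb R^n)$. Let $\mathcal S'(\mathbb R^n,E)$ be the space of continuous linear maps $\mathcal S\to E$. Bounds and limits in this space are understood in the norm of $E$, after evaluation at each test function. We write $\hat\psi(u)=\int\psi(t)e^{-iu\cdot t}dt$ and $\mathbb N=\{0,1,2,\dots\}$.

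Fix $\lambda_*\in\{0^+,\infty\}$. All asymptotic statements in $\lambda$ refer to $\lambda\to\lambda_*$. Let $L$ be slowly varying at $\lambda_*$: it is positive and measurable, and $L(a\lambda)/L(\lambda)\to1$ for every $a>0$. Fix $\alpha\in\mathbb R$ and put $\rho(\lambda)=\lambda^\alpha L(\lambda)$.

A kernel $\varphi\in\mathcal S$ is *non-degenerate* if there is no ray from the origin on which $\hat\varphi$ vanishes identically. For $x\in\mathbb R^n$ and $y>0$ put
$$
\varphi_{x,y}(t)=y^{-n}\varphi\Big(\frac{x-t}{y}\Big),\qquad M^f_\varphi(x,y)=\langle f,\varphi_{x,y}\rangle .
$$
Let $\Sigma=\{(x,y):|x|^2+y^2=1,\ y>0\}$. The two hypotheses are
$$
\sup_{(x,y)\in\Sigma}\,y^k\,\|M^f_\varphi(\lambda x,\lambda y)\|=O(\rho(\lambda))\quad\text{for some }k\in\mathbb N,\tag{H1}
$$
$$
M^f_\varphi(\lambda x,\lambda y)/\rho(\lambda)\to M_{x,y}\in E\quad\text{for each }(x,y)\in\Sigma .\tag{H2}
$$

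Let $P_q(u)=\sum_{|m|=q}\hat\varphi^{(m)}(0)u^m/m!$. Call a scalar or $E$-valued polynomial $Q$ *invisible* if $P_q(\partial)Q=0$ for all $q\in\mathbb N$. Taylor's formula gives
$$
\langle Q,\varphi_{x,y}\rangle=\int Q(x-yz)\varphi(z)\,dz=\sum_q(-iy)^q\,P_q(\partial)Q(x).\tag{1}
$$
So $Q$ is invisible exactly when $M^Q_\varphi\equiv0$.

**Theorem.** *Let $f\in\mathcal S'(\mathbb R^n,E)$, let $\varphi$ be non-degenerate, and assume* (H1). *Then*
$$
f(\lambda t)=P(\lambda t)+\lambda^\alpha C(t,\lambda)+\rho(\lambda)\,g_\lambda(t),\qquad C(t,\lambda)=\sum_{|m|=\alpha}t^mc_m(\lambda),\tag{2}
$$
*where sums over $|m|=\alpha$ are empty if $\alpha\notin\mathbb N$, and the following hold.*

**(a)** *$P$ is an invisible $E$-valued polynomial. All its terms have degree $<\alpha$ if $\lambda_*=0^+$, and degree $>\alpha$ if $\lambda_*=\infty$.*

**(b)** *$C(\cdot,\lambda)$ is invisible for every $\lambda$. The functions $c_m:(0,\infty)\to E$ are smooth, and $c_m(a\lambda)=c_m(\lambda)+O(L(\lambda))$ for each $a>0$.*

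**(c)** *$g_\lambda=O(1)$ in $\mathcal S'(\mathbb R^n,E)$.*

**(d)** *If* (H2) *also holds, then $g_\lambda$ converges to some $g\in\mathcal S'(\mathbb R^n,E)$ with $M^g_\varphi(x,y)=M_{x,y}$ on $\Sigma$. Moreover, there are $v_m\in E$ such that, for each $a>0$,*
$$
c_m(a\lambda)=c_m(\lambda)+L(\lambda)\log a\;v_m+o(L(\lambda)),
$$
$$
g(at)=a^\alpha g(t)+a^\alpha\log a\sum_{|m|=\alpha}t^mv_m .
$$

Parts (a)–(c) contain Theorem 4.1 of [7], and part (d) gives Theorem 4.2 of [7]. These are the two main theorems of that paper. The statement here is slightly more precise. In [7] the $c_m$ are continuous, and $P_q(\partial_t)C(t,\lambda)$ is $O((1+|t|)^lL(\lambda))$, respectively $o((1+|t|)^lL(\lambda))$. Here it is zero.

## 2. Previous work and what is new

Drozhzhinov and Zav'yalov [4, 5] proved theorems of this type when some Taylor polynomial of $\hat\varphi$ at the origin vanishes identically on no ray. Meyer [6] and Vindas, Pilipović and Rakić [11] treated wavelet cases. The theorem for all non-degenerate kernels, with the complete analysis of the critical degrees $\alpha\in\mathbb N$, is due to Pilipović and Vindas [7].

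Theirs is the only proof of the full statement that I know. Their earlier preprint [8] follows the same route, and the sequel [9] applies the same wavelet apparatus to class estimates. After a preliminary estimate, that proof has three stages.

1. It develops wavelet analysis and synthesis for $E$-valued distributions over the space $\mathcal S_0$ of test functions whose moments all vanish. This uses Holschneider's scalar theory, reconstruction wavelets, and nuclearity. It gives the asymptotics on $\mathcal S_0$.
2. It passes from $\mathcal S_0$ to $\mathcal S$ by quoting the structure theorems of Vindas [10]. These supply $P$, $g$ and the $c_m$.
3. It then derives the differential constraints on $P$ and $C$, by comparing growth rates and inverting a Vandermonde matrix.

**What is new here is the proof, which removes all three stages.**

- One Fourier division replaces stage 1. It needs only finitely many vanishing moments, so the remaining problem is finite-dimensional (Step 2).
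- Linear algebra then handles all test functions that annihilate a finite-dimensional space $Z$ of invisible polynomials (Step 3). The corrections are built from $Z$, so stage 3 is unnecessary and $M^g_\varphi=M_{x,y}$ is automatic.
- The coefficients of the corrections are given by an explicit formula. Differentiating it once in $\lambda$ replaces stage 2 (Step 4).

Several ingredients have classical sources. The case distinction in Step 1 is that of [7, Lemma 6.1]. Division by a non-vanishing Fourier transform is Wiener's idea [12]. Averaging $|\hat\varphi|^2$ over dilations comes from Calderón's formula [3], although our average is weighted and is not a reproducing formula. Finite-rank projections of test functions are standard in extending distributions; see [2, §5]. Annihilators of invisible polynomials were introduced in [5], and [7, Remark 4.4] deduces estimates on them from the theorem. We argue in the opposite direction.

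Apart from basic Fourier and functional analysis, we use one textbook fact [1, §1.3]:

> Every slowly varying $L$ satisfies $L/L_1\to1$ for some positive $C^1$ function $L_1$ with $\lambda L_1'(\lambda)/L_1(\lambda)\to0$.

## 3. Proof

### Conventions

Replacing $L$ by $L_1$ affects neither the hypotheses nor the conclusions. So assume that $\lambda L'/L\to0$, and hence $\lambda\rho'/\rho\to\alpha$.

For $r>0$ write $[r]=\max(r,1/r)$, so that $[rr']\le[r][r']$. Put $B=|\alpha|+1$. Choose $I=(0,\lambda_0]$ or $I=[\lambda_0,\infty)$, according to $\lambda_*$, on which the bound in (H1) holds and $|\lambda\rho'/\rho|\le B$. Integration gives
$$
\rho(\lambda')\le[\lambda'/\lambda]^B\rho(\lambda)\qquad(\lambda,\lambda'\in I).\tag{3}
$$

We treat bounds and limits together. If only (H1) is assumed, call an $E$-valued function of $\lambda$ *tame* when it is $O(1)$. If (H2) is also assumed, call it *tame* when it has a limit. Put
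$$
F_\lambda(t)=f(\lambda t)/\rho(\lambda),\qquad G=\{\psi\in\mathcal S:\ \langle F_\lambda,\psi\rangle\text{ is tame}\}.
$$
The set $G$ is a linear space. Steps 1–3 exhibit successively more of its elements.

### Step 1. Every $\varphi_{x,y}$ lies in $G$, with a polynomial bound

Choose an integer $s>n$ such that $f$, and hence each $F_\lambda$, is continuous for the norm
$$
\|\psi\|_s=\max_{|m|\le s}\,\sup_t\,(1+|t|)^s|\partial^m\psi(t)| .
$$
Let $w=w(x,y)=|x|+[y]$. At $t=x-yz$ we have $1+|t|\le w\cdot(1+|z|)$ and $|\partial^m\varphi_{x,y}(t)|=y^{-n-|m|}|\partial^m\varphi(z)|$. Therefore
$$
\|\varphi_{x,y}\|_s\lesssim w^{2s+n}.\tag{4}
$$

Fix an integer $K\ge 2k+4s+2n+B$. We claim that, uniformly in $\lambda\in I$, $x\in\mathbb R^n$ and $y>0$,
$$
\|\langle F_\lambda,\varphi_{x,y}\rangle\|=\frac{\|M^f_\varphi(\lambda x,\lambda y)\|}{\rho(\lambda)}\lesssim w(x,y)^K .\tag{5}
$$
Let $r=|(x,y)|$. Then $[r]\le w$ and $r/y\le w^2$.

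- If $\lambda r\in I$, then (H1) and (3) give
$$\|M^f_\varphi(\lambda x,\lambda y)\|\lesssim(r/y)^k\rho(\lambda r)\le w^{2k+B}\rho(\lambda).$$
- Otherwise $\lambda_0$ lies between $\lambda$ and $\lambda r$, so $[\lambda/\lambda_0]\le w$. Then (3) gives $1/\rho(\lambda)\lesssim w^B$, and (4) gives
$$\|M^f_\varphi(\lambda x,\lambda y)\|\lesssim([\lambda]w)^{2s+n}\lesssim w^{4s+2n}.$$

This proves (5). Under (H2) we also have $\langle F_\lambda,\varphi_{x,y}\rangle\to r^\alpha M_{x/r,\,y/r}$, since $\rho(\lambda r)/\rho(\lambda)\to r^\alpha$. So $\varphi_{x,y}\in G$ in both settings.

### Step 2. Test functions with enough vanishing moments lie in $G$

Put $A=K+n+2$ and $N=A^2+A$. Let $\psi\in\mathcal S$ satisfy $\int t^m\psi(t)\,dt=0$ for $|m|\le N$. We show that $\psi\in G$.

Average the kernel over all scales:
$$
\Phi(u)=\int_0^\infty|\hat\varphi(-yu)|^2\,[y]^{-A}\,\frac{dy}{y}.
$$
Each derivative in $u$ costs one factor $y$, so $\Phi$ has bounded continuous derivatives of all orders $<A$. By non-degeneracy, $\Phi$ is positive on the unit sphere, and so it has a positive minimum there. Substituting $y\mapsto y/|u|$ and using $[y/|u|]\le[y]\,[|u|]$, we get
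$$
\Phi(u)\ge[|u|]^{-A}\,\Phi(u/|u|)\gtrsim[|u|]^{-A}\qquad(u\ne0).
$$

Now put $H=\hat\psi/\Phi$ away from the origin and $H(0)=0$. For $|\beta|<A$ and $u\ne0$, the quotient rule gives
$$
|\partial^\beta H(u)|\lesssim\Phi(u)^{-|\beta|-1}\max_{|\gamma|<A}|\partial^\gamma\hat\psi(u)|\lesssim[|u|]^{A^2}\max_{|\gamma|<A}|\partial^\gamma\hat\psi(u)| .
$$
The right side decreases rapidly at infinity. At the origin it is $O(|u|^2)$, because the derivatives of $\hat\psi$ of order $\le N$ vanish there. Thus $H\in C^{A-1}(\mathbb R^n)$, and its derivatives of order $<A$ decrease rapidly. Fourier inversion gives $H=\hat h$, where $h$ is continuous and
$$
|h(x)|\lesssim(1+|x|)^{1-A}=(1+|x|)^{-K-n-1}.
$$

We claim that
$$
\psi=\int_0^\infty\!\!\int_{\mathbb R^n}\!\int_{\mathbb R^n}h(x)\,\overline{\varphi(z)}\;\varphi_{x+yz,\,y}\;[y]^{-A}\,dx\,dz\,\frac{dy}{y}.\tag{6}
$$
Since $w(x+yz,y)\le(1+|x|)(1+|z|)[y]$, we have
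$$
\iiint|h(x)\varphi(z)|\;w(x+yz,y)^K\,[y]^{-A}\,dx\,dz\,\frac{dy}{y}<\infty .\tag{7}
$$
Let $X$ be the closure of $\mathcal S$ in the Banach space of $C^s$ functions with finite norm $\|\cdot\|_s$. By (4) and (7), the right side of (6) converges as a Bochner integral in $X$. As $s>n$, the space $X$ embeds continuously in $L^1$, so we may take Fourier transforms under the integral. The transform of $\varphi_{x+yz,y}$ is $e^{-iu\cdot(x+yz)}\hat\varphi(-yu)$. The $x$-integral then contributes $\hat h(u)$, and the $z$-integral contributes $\overline{\hat\varphi(-yu)}$. So the right side of (6) has transform $\hat h\,\Phi=\hat\psi$, which proves (6).

Each $F_\lambda$ extends continuously to $X$, so it may be applied under the integral in (6). By (5) and (7), the resulting integrand has an integrable majorant independent of $\lambda\in I$. Hence $\langle F_\lambda,\psi\rangle$ is bounded. Under (H2) it converges, by Step 1 and dominated convergence. Thus $\psi\in G$.

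### Step 3. Test functions that annihilate the invisible polynomials lie in $G$

Let $\mathcal P$ be the space of scalar polynomials of degree $\le N$, and let $Z\subset\mathcal P$ be the subspace of invisible ones. We claim that
$$
Z^\perp:=\{\psi\in\mathcal S:\ \langle Q,\psi\rangle=0\text{ for all }Q\in Z\}\subset G.\tag{8}
$$
By (1), $Z$ is the common kernel in $\mathcal P$ of the functionals $\langle\cdot,\varphi_{x,y}\rangle$. Since $\mathcal P$ is finite-dimensional, every functional on $\mathcal P$ that vanishes on $Z$ is a finite linear combination of these.

So for $\psi\in Z^\perp$ there is a finite linear combination $\psi_1$ of functions $\varphi_{x,y}$ such that $\psi-\psi_1$ annihilates $\mathcal P$. Then $\psi_1\in G$ by Step 1, and $\psi-\psi_1\in G$ by Step 2. This proves (8).

### Step 4. The polynomial corrections

The $P_q$ are homogeneous, so the homogeneous parts of an invisible polynomial are invisible. Hence $Z$ has a finite, possibly empty, basis of homogeneous polynomials $Q_j$, of degrees $d_j$. They are linearly independent functionals on $\mathcal S$, so we can choose $\chi_j\in\mathcal S$ with $\langle Q_l,\chi_j\rangle=\delta_{lj}$. Define $e_j:(0,\infty)\to E$ and $R_\lambda\in\mathcal S'(\mathbb R^n,E)$ by
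$$
e_j(\lambda)=\lambda^{-d_j}\langle f(\lambda t),\chi_j(t)\rangle,\qquad f(\lambda t)=\sum_je_j(\lambda)\,Q_j(\lambda t)+\rho(\lambda)R_\lambda(t).\tag{9}
$$
For every $\psi\in\mathcal S$,
$$
\langle R_\lambda,\psi\rangle=\Big\langle F_\lambda,\ \psi-\sum_j\langle Q_j,\psi\rangle\chi_j\Big\rangle .
$$
The test function on the right lies in $Z^\perp$, so $\langle R_\lambda,\psi\rangle$ is tame by (8).

The function $e_j(\lambda)=\langle f,\lambda^{-n-d_j}\chi_j(\cdot/\lambda)\rangle$ is smooth. Differentiating it gives
$$
\lambda e_j'(\lambda)=\sigma_j(\lambda)\,b_j(\lambda),\tag{10}
$$
where
$$
\sigma_j=\lambda^{-d_j}\rho,\qquad b_j=\langle F_\lambda,\eta_j\rangle,\qquad\eta_j=-(n+d_j)\chi_j-t\cdot\nabla\chi_j .
$$
Integration by parts and Euler's identity $t\cdot\nabla Q_l=d_lQ_l$ give $\langle Q_l,\eta_j\rangle=(d_l-d_j)\delta_{lj}=0$. So $\eta_j\in Z^\perp$, and $b_j$ is tame. It remains to integrate (10).

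*Case $d_j\ne\alpha$.* Here $\lambda\sigma_j'/\sigma_j\to\alpha-d_j\neq0$. So near $\lambda_*$ the function $\sigma_j$ is strictly monotone and tends to $0$ or $\infty$. Take it as the independent variable. By (10), the derivative $de_j/d\sigma_j=b_j\,\sigma_j/(\lambda\sigma_j')$ is tame.

- If $\sigma_j\to0$, this derivative is bounded near $\sigma_j=0$, so $e_j$ has a limit $p_j\in E$. The quotient $(e_j-p_j)/\sigma_j$ is the mean of the derivative over $(0,\sigma_j)$.
- If $\sigma_j\to\infty$, put $p_j=0$. Up to $o(1)$, the same quotient is the mean of the derivative over $(T,\sigma_j)$, for a fixed large $T$.

Such means preserve bounds and limits (this is l'Hôpital's rule), so $(e_j-p_j)/\sigma_j$ is tame. Also, $p_j\ne0$ only if $\sigma_j\to0$. That means $d_j<\alpha$ when $\lambda_*=0^+$, and $d_j>\alpha$ when $\lambda_*=\infty$.

*Case $d_j=\alpha$.* Here $\sigma_j=L$, and (10) gives
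$$
\frac{e_j(a\lambda)-e_j(\lambda)}{L(\lambda)}=\int_1^a\frac{L(\tau\lambda)}{L(\lambda)}\,b_j(\tau\lambda)\,\frac{d\tau}{\tau}.\tag{11}
$$
Since $\lambda L'/L\to0$, we have $L(\tau\lambda)/L(\lambda)\to1$ uniformly for $\tau$ between $1$ and $a$. So (11) is $O(1)$, and under (H2) it tends to $\log a\cdot\lim b_j$.

Now set
$$
P=\sum_{d_j\ne\alpha}p_jQ_j,\qquad C(\cdot,\lambda)=\sum_{d_j=\alpha}e_j(\lambda)Q_j,\qquad g_\lambda=R_\lambda+\sum_{d_j\ne\alpha}\frac{e_j(\lambda)-p_j}{\sigma_j(\lambda)}\,Q_j .
$$
Then (9) becomes (2). The $Q_j$ are invisible, and each $c_m$ is a fixed linear combination of the $e_j$ with $d_j=\alpha$. Moreover, $\langle g_\lambda,\psi\rangle$ is tame for every $\psi\in\mathcal S$. This proves (a), (b) and (c).

Finally assume (H2). Then $g_\lambda$ converges on every test function, and its limit $g$ is continuous by the Banach–Steinhaus theorem. Testing (2) on $\varphi_{x,y}$ kills the invisible terms, so
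$$
M^f_\varphi(\lambda x,\lambda y)/\rho(\lambda)=\langle g_\lambda,\varphi_{x,y}\rangle .\tag{12}
$$
Hence $M^g_\varphi(x,y)=M_{x,y}$ on $\Sigma$.

Define the $v_m$ by $\sum_{|m|=\alpha}t^mv_m=\sum_{d_j=\alpha}(\lim b_j)\,Q_j(t)$. The formula for $c_m(a\lambda)$ in (d) follows from (11). Writing (2) at $(\lambda,at)$ and at $(a\lambda,t)$ and comparing, we get
$$
g_\lambda(at)=\frac{\rho(a\lambda)}{\rho(\lambda)}\,g_{a\lambda}(t)+a^\alpha\,\frac{C(t,a\lambda)-C(t,\lambda)}{L(\lambda)} .
$$
Letting $\lambda\to\lambda_*$ gives the formula for $g(at)$. This proves (d). ∎

## 4. Remarks

**Kernels with non-zero integral.** If $\int\varphi\ne0$, then $P_0$ is a non-zero constant. So $Z=0$, and Step 3 already gives $G=\mathcal S$. Thus $P=C=0$, which is the Tauberian half of Corollaries 4.1 and 4.2 of [7].

**The passage from $\mathcal S_0$ to $\mathcal S$ is now a consequence.** Suppose that $\langle F_\lambda,\psi\rangle$ is bounded, or convergent, for every $\psi\in\mathcal S_0$. Choose a non-degenerate $\varphi\in\mathcal S_0$, for example $\hat\varphi(u)=e^{-|u|-1/|u|}$. Every $\varphi_{x,y}$ then lies in $\mathcal S_0$. The Banach–Steinhaus theorem on $\mathcal S_0$ and (4), which holds for every $s$, give (H1). In the convergent case (H2) is immediate. The Theorem therefore yields Propositions A.1 and A.2 of [7], the results that the original proof imports from [10].
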